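\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pre}{\mathrm{P}(\Phi)}
\newcommand{\Ord}{\mathrm{Ord}(G)}
\newcommand{\bI}{\mathbf{I}}

\begin{document}
\title[Pressure representation along random orders]{Pressure representation along random orders\\in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brice\~no represented the pressure of a potential on an amenable virtually orderable group by integrating an information function against an invariant measure. He assumed a convergence hypothesis and a boundary hypothesis, and asked whether the second is redundant. We work on any countably infinite amenable group, keeping his mixing condition (D). We show that the boundary hypothesis always holds along invariant random orders of type $\Z$. For a suitable order of this kind, depending only on the group, the information functions also converge for every shift of finite type and every potential of finite range or fast enough decay. The representation then holds for all Gibbs measures and all invariant measures, even at phase transitions. In contrast, the boundary hypothesis is not redundant for the lexicographic order on $\Z^2$, and there is an absolutely summable potential on $\Z$ for which convergence fails along every invariant random order independent of the configuration.
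\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a countable amenable group, $X\subseteq S^G$ a subshift, $\Phi$ a potential with local energy $-\varphi$, and $\mu$ an invariant Gibbs measure. If $G$ is ordered, then under mild assumptions the pressure is $\Pre=\int(I+\varphi)\,d\mu$, where $I$ is the information in the symbol at the unit $e$ given the symbols in its past. A \emph{pressure representation} is the same identity with another invariant measure $\nu$:
\begin{equation}\label{rep}
\Pre=\int(I+\varphi)\,d\nu .
\end{equation}
Usually $\nu$ is singular with respect to $\mu$. So $I$ has to be defined as a limit of functions $I_F$, obtained by conditioning on the part of the past inside a finite set $F$.

Gamarnik and Katz \cite{GK} proved \eqref{rep} on $\Z^d$ for a point mass $\nu$, assuming strong spatial mixing and a safe symbol. Marcus and Pavlov \cite{MP} treated general $\nu$ under uniform convergence and positivity assumptions. Adams, Brice\~no, Marcus and Pavlov \cite{ABMP} gave a version whose convergence assumption they verified for several planar models with phase transitions. Brice\~no \cite[Theorem 4.5]{Br} reached amenable virtually orderable groups, subshifts with Ruelle's condition (D), and absolutely summable potentials. His theorem has a \emph{convergence hypothesis}, that $I_F$ converges in $L^1_\nu$, and a \emph{boundary hypothesis}, that the sites near the boundary of a F{\o}lner set carry a negligible share of its information. He asked whether the latter is redundant \cite[Question 4.1]{Br}. Later \cite{Br2} he removed orderability, and even amenability, by means of the invariant random orders of \cite{Ki,AMR}. That result assumes strong spatial mixing, and hence uniqueness of the Gibbs measure, together with a topological analogue of it.

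Here we use the choice of the order to remove the hypotheses themselves. Let $G$ be any countably infinite amenable group, and assume condition (D). Our orders are the \emph{multiorders} of Downarowicz, Oprocha, Wi\c{e}cek and Zhang \cite{DOWZ}, that is, invariant random orders of type $\Z$.

First, for every multiorder and every absolutely summable potential, the information of a random site in a F{\o}lner set is uniformly integrable. Thus no boundary hypothesis is needed, and convergence in measure is enough (Theorem \ref{general}). Second, $G$ has a multiorder $\xi$ for which no convergence hypothesis is needed either. If $X$ is of finite type and $\Phi$ has finite range or decays fast enough, then $I=\lim_FI_F$ exists at every $x\in X$, does not depend on $\mu$, and
\begin{equation}\label{rep2}
\Pre=\iint\bigl(I(x,\prec)+\varphi(x)\bigr)\,d\xi(\prec)\,d\nu(x)\qquad\text{for every invariant }\nu
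\end{equation}
(Theorem \ref{main}). No decay of correlations is assumed. On $\Z^d$, pair interactions of size $O(r^{-2d})$ at distance $r$ are allowed.

One would like these statements for all orders and all absolutely summable potentials, but both extensions are false. For the lexicographic order on $\Z^2$, \eqref{rep} can fail although $I_F$ converges, which answers the question in \cite{Br} (Theorem \ref{lex}). For a certain potential on $\Z$, the limit in \eqref{rep2} fails to exist whatever $\xi$ is chosen (Theorem \ref{slow}).

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the Shannon--McMillan--Breiman (SMB) estimates. Section \ref{s4} proves the representation theorems. Section \ref{s5} compares them with \cite{Br} and gives the two counterexamples.

\section{Preliminaries: groups, orders, and measures}\label{s2}

\subsection{Amenable groups and random orders}
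Throughout, $G$ is a countably infinite amenable group, and $\F(G)$ is the family of its finite subsets. For $C,D\in\F(G)$ put $\partial_DC=\{g\in C:Dg\not\subseteq C\}$. A sequence $\{T_n\}$ is {\bf F{\o}lner} if $|\partial_DT_n|=o(|T_n|)$ for all $D\in\F(G)$. A sequence of sets {\bf exhausts} $G$ if each $g\in G$ belongs to all but finitely many of them.

The group acts on the space $\Ord$ of strict total orders: $a$ precedes $b$ in $g\cdot{\prec}$ if and only if $ag\prec bg$. An {\bf invariant random order} is an invariant Borel probability measure on $\Ord$. It is a {\bf multiorder} if almost every order is {\bf of type $\Z$}, that is, isomorphic to $(\Z,<)$. The {\bf past} and the {\bf future} of an order are
\[
G^-=\{g:g\prec e\},\qquad U=G\setminus G^- .
\]
Note that $e\in U$.

\subsection{Subshifts and Gibbs measures}
We use the conventions of \cite{Br}. Let $S$ be finite and $(g\cdot x)(h)=x(hg)$ for $x\in S^G$. A {\bf subshift} is a nonempty closed invariant set $X\subseteq S^G$. It is a {\bf shift of finite type (SFT)} with window $W\in\F(G)$ if it is defined by forbidding a list of patterns on the sets $Wg$. We write $x_C$ for a restriction, $[x_C]$ for its cylinder in $X$, and $X_C=\{x_C:x\in X\}$.

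A {\bf potential} is a function $\Phi:\F(G)\times X\to\mathbb R$ such that $\Phi(M,x)$ depends only on $x_M$, $\Phi(Mg,x)=\Phi(M,g\cdot x)$, and $\Phi(\emptyset,\cdot)=0$. It is always assumed absolutely summable: $\|\Phi\|=\sum_{M\ni e}\|\Phi_M\|<\infty$, where $\|\Phi_M\|=\sup_x|\Phi(M,x)|$. Its {\bf tail} is
\[
\tau(D)=\sum_{M\ni e,\ M\not\subseteq D}\|\Phi_M\|,
\]
and $\Phi$ has {\bf finite range} if $\tau(D)=0$ for some finite $D$. Set
\[
\varphi(x)=-\sum_{M\ni e}\frac{\Phi(M,x)}{|M|},\qquad \varphi_C(x)=\sum_{g\in C}\varphi(g\cdot x),\qquad E(x_C)=\sum_{M\subseteq C}\Phi(M,x).
\]
For $y\in X$ let $E(x_C|y)=\sum_{M\cap C\ne\emptyset}\Phi(M,x_Cy_{C^c})$ if $x_Cy_{C^c}\in X$, and $E(x_C|y)=\infty$ otherwise. The partition functions $Z(C)$ and $Z(C|y)$ are the sums of $e^{-E(x_C)}$ and $e^{-E(x_C|y)}$ over $X_C$. The measure $\pi^y_C$ gives mass $e^{-E(x_C|y)}/Z(C|y)$ to the point $x_Cy_{C^c}$. A {\bf Gibbs measure} is an invariant probability measure $\mu$ on $X$ such that
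\begin{equation}\label{dlr}
\mu=\int\pi^y_C\,d\mu(y)
\end{equation}
for all $C\in\F(G)$. Their set is $\mathcal G(X,\Phi)$.

Let $\Delta(C)$ be the sum of $\|\Phi_M\|$ over the sets $M$ meeting both $C$ and $C^c$. Then
\begin{equation}\label{delta}
\Delta(C)\le\tau(D)|C|+\|\Phi\|\,|\partial_DC|\qquad\text{for all }D\in\F(G).
\end{equation}
Since $-\varphi_C(x)=\sum_M\frac{|M\cap C|}{|M|}\Phi(M,x)$, we also have that
\begin{equation}\label{energy}
\text{any two of }-\varphi_C(x),\ E(x_C),\ E(x_C|x)\text{ differ by at most }\Delta(C).
\end{equation}

\subsection{Condition (D)}
For a F{\o}lner sequence $\{T_n\}$, the pair $(X,\{T_n\})$ satisfies {\bf condition (D)} if there are sets $\hat T_n\supseteq T_n$, with $|\hat T_n|/|T_n|\to1$, such that for all $x,y\in X$ some point of $X$ agrees with $x$ on $T_n$ and with $y$ off $\hat T_n$. In Sections \ref{s3} and \ref{s4} we assume this and fix $\mu\in\mathcal G(X,\Phi)$.

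\section{Shannon--McMillan--Breiman estimates}\label{s3}

\subsection{The estimate of Gurevich and Tempelman}
We quote the following from the work of Gurevich and Tempelman \cite{GT}, in the form given in \cite[Lemma 2.2, Corollary 2.3, Theorem 3.7, Lemma 3.8]{Br}.

\begin{theorem}\label{gt}
The {\bf pressure} $\Pre=\lim_n|T_n|^{-1}\log Z(T_n)$ exists, $\mu$ has full support, and
\[
-\log\mu([x_{T_n}])=|T_n|\Pre-\varphi_{T_n}(x)+o(|T_n|)\qquad\text{uniformly in }x\in X.
\]
\end{theorem}

\subsection{A conditional estimate for arbitrary shapes}
One half of this estimate survives conditioning and holds on any shape. The entropy argument below is the fractional packing inequality of Madiman and Tetali \cite{MT}.

\begin{proposition}\label{cond}
For each $\epsilon>0$ there are $D\in\F(G)$ and $b>0$ such that, for all disjoint $C,A\in\F(G)$ and all $x\in X$,
\[
-\log\mu([x_C]\mid[x_A])\ge|C|\Pre-\varphi_C(x)-\epsilon|C|-b|\partial_DC|.
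\]
\end{proposition}

\begin{proof}
If $z$ is the point given by (D) for $x$ and $y$, then
\[
E(z_{\hat T_n}|y)\le E(x_{T_n})+\Delta(T_n)+\|\Phi\|\,|\hat T_n\setminus T_n|.
\]
So $\log Z(\hat T_n|y)\ge\log Z(T_n)-o(|T_n|)$ uniformly in $y$. Also $\Delta(\hat T_n)=o(|T_n|)$. We can therefore fix $B=\hat T_n$ with
\[
\inf_y\log Z(B|y)\ge|B|(\Pre-\epsilon),\qquad\Delta(B)\le\epsilon|B|.
\]
The same bounds hold for each $Bg$. Choose $D\supseteq BB^{-1}$ with $\tau(D)\le\epsilon$.

Fix $y\in X$, enumerate $C$, and let $z$ be random with law $\pi_C^y$. With $H$ denoting Shannon entropy, put
\[
\eta_h=H\bigl(z(h)\mid z(h'),\ h'\in C\text{ earlier than }h\bigr)+\E\varphi(h\cdot z)-\Pre+2\epsilon\qquad(h\in C).
\]
Then $|\eta_h|\le b_1$ for a constant $b_1$ independent of $C$ and $y$. If $Bg\subseteq C$, the law of $z$ given $z_{C\setminus Bg}$ is $\pi^z_{Bg}$. Hence, by \eqref{energy},
\[
H(z_{Bg}\mid z_{C\setminus Bg})+\E\varphi_{Bg}(z)\ge\E\log Z(Bg|z)-\Delta(B)\ge|B|(\Pre-2\epsilon).
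\]
By the chain rule, and because conditioning lowers entropy, $\sum_{h\in Bg}\eta_h\ge0$. Sum this over all $g$ with $Bg\subseteq C$. Each $h$ occurs at most $|B|$ times, and exactly $|B|$ times if $h\notin\partial_DC$. Thus $\sum_{h\in C}\eta_h\ge-b_1|\partial_DC|$, and
\[
\log Z(C|y)\ge H(z_C)+\E\varphi_C(z)-\Delta(C)\ge|C|(\Pre-2\epsilon)-b_1|\partial_DC|-\Delta(C).
\]
By \eqref{energy}, $E(x_C|y)\ge-\varphi_C(x)-2\Delta(C)$. Using \eqref{delta} we get
\[
-\log\pi^y_C([x_C])\ge|C|\Pre-\varphi_C(x)-5\epsilon|C|-(b_1+3\|\Phi\|)|\partial_DC|.
\]
By \eqref{dlr}, $\mu([x_C]\mid[x_A])$ is an average of the numbers $\pi^y_C([x_C])$. Now replace $\epsilon$ by $\epsilon/5$.
\end{proof}

\subsection{Order intervals}
For an order of type $\Z$, list $G$ as $\cdots\prec s_{-1}\prec s_0=e\prec s_1\prec\cdots$ and put $J_m=J_m(\prec)=\{s_0,\dots,s_{m-1}\}$. The next lemma is essentially in \cite{DOWZ}.

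\begin{lemma}\label{int}
Let $\rho$ be an invariant probability measure on $X\times\Ord$ whose second marginal is a multiorder. Then $\int\varphi_{J_m}\,d\rho=m\int\varphi\,d\rho$, and $\int|\partial_DJ_m|\,d\rho=o(m)$ for each $D\in\F(G)$.
\end{lemma}

\begin{proof}
The map $(x,\prec)\mapsto s_i\cdot(x,\prec)$ is a bijection given piecewise by group elements, so it preserves $\rho$. This proves the first claim. It also shows that $\rho(Ds_i\not\subseteq J_m)=\rho(D\not\subseteq\{s_{-i},\dots,s_{m-1-i}\})$, which is small when both $i$ and $m-i$ are large. Sum over $0\le i<m$.
\end{proof}

\section{Pressure representation theorems}\label{s4}

We first reduce the representation to uniform integrability and convergence of the information functions. We then prove uniform integrability for all multiorders, and finally construct multiorders that force convergence.

\subsection{Sequential decomposition of the SMB ratio}
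For $F\in\F(G)$ define the {\bf information function}
\[
I_F(x,\prec)=-\log\mu([x_e]\mid[x_{F\cap G^-}])\ge0.
\]
For $g\in T_n$, invariance of $\mu$ gives
\[
i_{n,g}(x,\prec):=-\log\mu([x_g]\mid[x_{\{h\in T_n:h\prec g\}}])=I_{T_ng^{-1}}(g\cdot x,g\cdot{\prec}),
\]
and $\sum_{g\in T_n}i_{n,g}=-\log\mu([x_{T_n}])$.

Let $\rho$ be any invariant probability measure on $X\times\Ord$. Take $(x,\prec)$ with law $\rho$ and, independently, $g_n$ uniform in $T_n$. Put
\[
\bI_n=I_{T_ng_n^{-1}}(x,\prec),\qquad p=\Pre-\int\varphi\,d\rho .
\]
Then $\bI_n$ has the law of $i_{n,g_n}$, so Theorem \ref{gt} gives
\begin{equation}\label{mean}
\E\bI_n\to p .
\end{equation}

Following \cite{Br}, we take limits along $\mathcal D=\{T_ng^{-1}:n\ge1,\ g\in T_n\}$, ordered by inclusion. Any fixed finite set lies in $T_ng_n^{-1}$ with probability $1-o(1)$, so $\mathcal D$ is directed. For random orders, the criterion of \cite{Br} takes the following form.

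\begin{lemma}\label{crit}
Suppose that $I_F\to I$ in $\rho$-measure along $\mathcal D$. Then $\int I\,d\rho\le p$, with equality if and only if $\{\bI_n\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
The nonnegative variables $\bI_n$ converge to $I$ in probability. Apply Fatou's lemma and the theorems of Vitali and Scheff\'e to \eqref{mean}.
\end{proof}

Uniform integrability implies the boundary hypothesis in a strong form:
\begin{equation}\label{bdry}
\sum_{g\in B_n}\int i_{n,g}\,d\rho=o(|T_n|)\qquad\text{whenever }B_n\subseteq T_n\text{ and }|B_n|=o(|T_n|).
\end{equation}

\subsection{Uniform integrability}
The idea is that the order intervals which avoid a small set of sites already account for almost all the information in $T_n$.

\begin{proposition}\label{ui}
If the second marginal of $\rho$ is a multiorder, then $\{\bI_n\}$ is uniformly integrable.
\end{proposition}

\begin{proof}
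Given $\epsilon>0$, take $D$ and $b$ from Proposition \ref{cond}, and put
\[
\theta(x,\prec)=m\Pre-\varphi_{J_m}(x)-\epsilon m-b|\partial_DJ_m|.
\]
By Lemma \ref{int} we can fix $m$ with $\int\theta\,d\rho\ge m(p-2\epsilon)$. Let $c=\sup|\theta|<\infty$.

For $L>0$ consider the random set $B=\{g\in T_n:i_{n,g}>L\}$. The order interval of length $m$ starting at $h$ is $J(h)=J_m(h\cdot{\prec})h$. If $J(h)\subseteq T_n$, the chain rule and Proposition \ref{cond} give
\[
\sum_{g\in J(h)}i_{n,g}=-\log\mu([x_{J(h)}]\mid[x_{\{g\in T_n:g\prec h\}}])\ge\theta(h\cdot x,h\cdot{\prec}).
\]
Sum over the $h$ with $J(h)\subseteq T_n\setminus B$. Each site lies in exactly $m$ intervals and $i_{n,g}\ge0$, so
\[
m\sum_{g\in T_n\setminus B}i_{n,g}\ge\sum_{h\in T_n}\theta(h\cdot x,h\cdot{\prec})-cm|B|-c\,|\{h\in T_n:J(h)\not\subseteq T_n\}|.
\]
By invariance, the last cardinality has mean $\int|\partial_{J_m}T_n|\,d\rho$, which is $o(|T_n|)$ by bounded convergence. Also $\int|B|\,d\rho\le|T_n|\,\E\bI_n/L$. Integrating and dividing by $m|T_n|$, we find
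\[
\E[\bI_n;\bI_n\le L]\ge p-2\epsilon-cp/L-o(1).
\]
By \eqref{mean}, $\limsup_n\E[\bI_n;\bI_n>L]\le2\epsilon+cp/L$. Let $L\to\infty$ and then $\epsilon\to0$. Since each $\bI_n$ is bounded, the claim follows.
\end{proof}

\subsection{Screening orders and convergence}
Let $X$ be an SFT with window $W$. Say that a set {\bf crosses} $V\subseteq U$ if it meets both $V$ and $U\setminus V$. An order {\bf screens} $(X,\Phi)$ if, for some $c\in(0,\infty)$, every finite subset of $U$ lies in a finite $V\subseteq U$ such that
\begin{equation}\label{screen}
\text{no set }Wg\text{ crosses }V,\qquad\sum_{M\text{ crossing }V}\|\Phi_M\|\le c .
\end{equation}
Once the past is fixed, such an order leaves no room for a phase transition. The proof is the classical bounded-energy argument for uniqueness; compare \cite{BLP}.

\begin{proposition}\label{conv}
If $\prec$ screens $(X,\Phi)$, then $I_F(\cdot,\prec)$ converges uniformly on $X$, as $F\uparrow G$ in $\F(G)$, to the continuous function
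\[
I(x,\prec)=-\lim_{V\uparrow U}\log\pi^x_V([x_e]).
\]
\end{proposition}

\begin{proof}
Let $Y_x=\{y\in X:y_{G^-}=x_{G^-}\}$. Let $\mathcal G_x$ consist of the probability measures on $Y_x$ that satisfy \eqref{dlr} for all finite $C\subseteq U$. As $X$ is an SFT, $y\mapsto\pi^y_C$ is weakly continuous, so \eqref{dlr} passes to weak limits. Thus every limit point of $\pi_V^x$ as $V\uparrow U$ lies in $\mathcal G_x$.

Let $V$ satisfy \eqref{screen} and let $y,y'\in Y_x$. The same patterns on $V$ are compatible with $y$ and with $y'$, and the two energies of such a pattern differ by at most $2c$. Hence $\pi^y_V([z_V])\ge\kappa\,\pi^{y'}_V([z_V])$ for all $z$, where $\kappa=e^{-4c}$. Integrating, and letting $V$ grow, we get $\lambda\ge\kappa\lambda'$ for all $\lambda,\lambda'\in\mathcal G_x$. Then $\lambda''=(\lambda-\kappa\lambda')/(1-\kappa)$ lies in $\mathcal G_x$, and $\lambda-\lambda'=(1-\kappa)(\lambda''-\lambda')$. So the total variation diameter of $\mathcal G_x$ is at most $1-\kappa$ times itself, and $\mathcal G_x$ is a single measure $\lambda_x$. Moreover $\lambda_x([x_e])\ge\kappa\,\pi^x_V([x_e])>0$ when $e\in V$. Thus $I=-\log\lambda_x([x_e])$ exists and is finite.

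Now let $x^n\to x$ and let $\{F_n\}$ exhaust $G$. The measures $\mu(\cdot\mid[x^n_{F_n\cap G^-}])$ satisfy \eqref{dlr} for finite $C\subseteq U$, and their limit points live on $Y_x$. So they converge to $\lambda_x$, and $I_{F_n}(x^n,\prec)\to I(x,\prec)$. Since $X$ is compact, this gives continuity and uniform convergence.
\end{proof}

We build screening orders from nested partitions, as is done for multiorders in the appendix of \cite{DOWZ}. The extra feature is that the outer layer of each cell comes first.

\begin{proposition}\label{exist}
\leavevmode
\begin{enumerate}
\item There are a multiorder $\xi$, finite sets $D_k\uparrow G$, and integers $N_k$, depending only on $G$, such that $\xi$-almost every order screens every pair $(X,\Phi)$ with $X$ an SFT and $\sup_kN_k\tau(D_k)<\infty$.
\item On $\Z^d$ there is a multiorder $\xi$ for which the same holds under the condition $\tau([-r,r]^d)=O(r^{-d})$.
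\end{enumerate}
\end{proposition}

\begin{proof}
(1) The orbit relation of a probability measure preserving action of $G$ is, off a null set, an increasing union of Borel equivalence relations with finite classes \cite{OW,CFW}. Apply this to the essentially free shift action on independent uniform labels $\omega\in[0,1]^G$. We obtain partitions $\mathcal P_0,\mathcal P_1,\dots$ of $G$ into finite cells, each coarser than the previous one and depending equivariantly on $\omega$. Here $\mathcal P_0$ consists of singletons, and the cells $Q_k\in\mathcal P_k$ containing $e$ increase to $G$.

Fix finite sets $D_k\uparrow G$. Call a cell $Q\in\mathcal P_{k-1}$ \emph{outer} if $D_kQ$ is not contained in the cell of $\mathcal P_k$ that contains $Q$. The finite set $D_kQ_{k-1}$ lies in $Q_j$ for all large $j$. So, passing inductively to a subsequence of the partitions, we may assume that $Q_{k-1}$ is outer with probability at most $2^{-k}$. Choose $N_k$ so that $|Q_k|>N_k$ has probability at most $2^{-k}$.

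Within each cell of $\mathcal P_k$, list first the outer cells of $\mathcal P_{k-1}$ and then the others, ordering each group by smallest label. This defines an invariant random order in which all cells are intervals, so there are finitely many elements between any two. The probability that $g$ is the first or last element does not depend on $g$, so it is zero. Hence we have a multiorder.

By Borel--Cantelli, for all large $k$ the cell $Q_{k-1}$ is not outer and $|Q_k|\le N_k$. For these $k$, all outer cells of $\mathcal P_{k-1}$ in $Q_k$ lie in the past. So $V=Q_k\cap U$ satisfies $D_kV\subseteq Q_k$, and no subset of $D_kv$ with $v\in V$ crosses $V$. Once $D_k\supseteq WW^{-1}$, no $Wg$ crosses $V$, and the sum in \eqref{screen} is at most $N_k\tau(D_k)$.

(2) Take nested partitions of $\Z^d$ into cubes of side $2^k$ with uniformly random offsets. Order the $2^d$ subcubes of each cube by independent uniform permutations. Let $Q_k$ be the cube containing the origin. With probability $8^{-d}$, $Q_k$ is the last of the $4^d$ cubes of its size in $Q_{k+2}$ and is one of the $2^d$ central ones. These events are independent for even $k$, so infinitely many occur. In particular $Q_k\uparrow\Z^d$, and we again have a multiorder.

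When the event occurs, $V=Q_k\cap U$ equals $Q_{k+2}\cap U$. So $V$ is at $\ell^\infty$-distance more than $2^k$ from $U\setminus V$. Thus \eqref{screen} holds for large such $k$, the sum being at most $2^{kd}\tau([-2^k,2^k]^d)$.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{general}
Consider
\begin{itemize}
\item a countably infinite amenable group $G$,
\item a subshift $X$ and a F{\o}lner sequence $\{T_n\}$ satisfying condition (D),
\item an absolutely summable potential $\Phi$ and $\mu\in\mathcal G(X,\Phi)$, and
\item an invariant probability measure $\rho$ on $X\times\Ord$ whose second marginal is a multiorder.
\end{itemize}
Then $\{\bI_n\}$ is uniformly integrable, \eqref{bdry} holds, and
\begin{equation}\label{sand}
\int\Bigl(\liminf_{F\in\mathcal D}I_F+\varphi\Bigr)d\rho\le\Pre\le\int\Bigl(\limsup_{F\in\mathcal D}I_F+\varphi\Bigr)d\rho .
\end{equation}
If $I_F\to I$ in $\rho$-measure along $\mathcal D$, then $I\in L^1_\rho$ and
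\[
\Pre=\int(I+\varphi)\,d\rho=\E_\rho[I+\varphi\mid\mathcal I_G]\quad\rho\text{-a.e.},
\]
where $\mathcal I_G$ is the $\sigma$-algebra of invariant sets.
\end{theorem}

\begin{proof}
Uniform integrability is Proposition \ref{ui}. For $D\in\mathcal D$, the event $T_ng_n^{-1}\supseteq D$ has probability $1-o(1)$. So for $L>0$, with $F$ ranging over $\mathcal D$,
\[
\int\min\Bigl\{\inf_{F\supseteq D}I_F,L\Bigr\}d\rho-o(1)\le\E\min\{\bI_n,L\}\le\int\min\Bigl\{\sup_{F\supseteq D}I_F,L\Bigr\}d\rho+o(1).
\]
Let $n\to\infty$, then $D\uparrow G$, and then $L\to\infty$. By \eqref{mean} and uniform integrability we get \eqref{sand}. The integral formula follows from Lemma \ref{crit}. Applying it to $\rho$ conditioned on each invariant set of positive measure gives the conditional formula.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a countably infinite amenable group and $\xi$ a multiorder given by Proposition \ref{exist}. Consider
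\begin{itemize}
\item an SFT $X$ satisfying condition (D) for some F{\o}lner sequence,
\item a potential $\Phi$ of finite range or, more generally, satisfying the corresponding tail condition in Proposition \ref{exist}, and
\item any $\mu\in\mathcal G(X,\Phi)$.
\end{itemize}
Then, for $\xi$-almost every order, $I_F(\cdot,\prec)$ converges uniformly as $F\uparrow G$ to a continuous function $I(\cdot,\prec)$ that does not depend on $\mu$. For every invariant probability measure $\nu$ on $X$,
\[
\Pre=\iint\bigl(I(x,\prec)+\varphi(x)\bigr)\,d\xi(\prec)\,d\nu(x).
\]
The same holds with any invariant coupling of $\nu$ and $\xi$ in place of their product.
\end{theorem}

\begin{proof}
Propositions \ref{conv} and \ref{exist} give the convergence. It is almost sure convergence of a countable net, so it implies convergence in measure along $\mathcal D$. Apply Theorem \ref{general}.
\end{proof}

\section{Discussion}\label{s5}

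\subsection{Comparison with previous results}
Consider the hard-core model on a Cayley graph of a finitely generated $G$, with $\nu$ concentrated on the empty configuration. The representations of \cite{GK,Br,Br2} were obtained for it under strong spatial mixing. Theorem \ref{main} applies at every activity. The connected component $V$ of $e$ in $U$ is almost surely finite, and the Markov property turns the formula into
\[
\Pre=\int\log\frac{Z(V)}{Z(V\setminus\{e\})}\,d\xi .
\]
The price is an average over the order. We obtain no rate of convergence, and so no efficient algorithm of the kind found in \cite{GK,MP,ABMP}.

Theorem \ref{general} also shows that the boundary hypothesis of \cite[Theorem 4.5]{Br} is redundant when, in the notation used there, $H\cong\Z$ and $\ell=1$. Order $G=KH$ by listing the blocks $Kh$ according to $h$, each in a fixed order of $K$. This order is $H$-invariant and of type $\Z$. For $H$-invariant $\nu$, the measure $\rho=|K|^{-1}\sum_{k\in K}k\cdot(\nu\times\delta_\prec)$ is $G$-invariant and $\nu\times\delta_\prec\le|K|\rho$. Now apply \eqref{bdry} to the union of the boundary blocks.

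\subsection{The lexicographic order}
In general the hypothesis is not redundant. Order $\Z^2$ so that $G^-=\{(i,j):j<0,\text{ or }j=0\text{ and }i<0\}$.

\begin{theorem}\label{lex}
There are a $\Z^2$-SFT $X$ satisfying condition (D) for every F{\o}lner sequence, a measure $\mu\in\mathcal G(X,0)$, and a fixed point $o\in X$ such that
\[
\lim_{F\uparrow\Z^2}I_F(o)=\mathrm P(0)-\log2 .
\]
Hence, for $H=G=\Z^2$ and $\nu=\delta_o$, all hypotheses of \cite[Theorem 4.5]{Br} hold except the boundary hypothesis, and its conclusion fails.
\end{theorem}

\begin{proof}
Write $x(i,j)=(a(i,j),b(i,j))\in\{0,1\}\times\{0,1,2\}$. Define $X$ by one rule: if $a(i,j)=0$, then $b(i,j+1)$ and $b(i+1,j+1)$ are both zero or both nonzero. Let $o$ be the zero configuration.

Given $x,y\in X$ and a finite set $T$, let $T^r$ be the $r$-neighborhood of $T$ in the $\ell^\infty$ metric. Take $b$ from $x$ on $T^1$ and from $y$ elsewhere. Take $a$ from $x$ on $T$, from $y$ off $T^2$, and equal to $1$ in between. This point lies in $X$, which proves (D).

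Let $N_0=\left(\begin{smallmatrix}1&0&0\\0&1&1\\0&1&1\end{smallmatrix}\right)$ and let $N_1$ be the $3\times3$ matrix of ones. The rule says that for each $j$ the sequence $(a_i,b_i)=(a(i,j),b(i,j+1))$ satisfies $N_{a_i}(b_i,b_{i+1})=1$, with no constraint between different $j$. The matrix $N_0+N_1$ has Perron eigenvalue $\lambda=3+\sqrt3$, with a positive eigenvector $v$ such that $v(1)=v(2)$. Counting patterns on squares gives $\mathrm P(0)=\log\lambda$.

Let $\mu$ make these sequences independent stationary Markov chains, in which $b_i$ is followed by $(a_i,b_{i+1})$ with probability $N_{a_i}(b_i,b_{i+1})v(b_{i+1})/(\lambda v(b_i))$. The probability of an allowed path of given length depends only on its endpoints, so $\mu\in\mathcal G(X,0)$.

Let $F\supseteq[-r,r]^2$ with $r\ge1$, and condition on $[o_{F\cap G^-}]$. Since $a(-1,-1)=b(-1,0)=0$, the value $b(0,0)=0$ is forced. The symbol $a(0,0)$ belongs to the chain $j=0$. On that chain we condition only on $a_i=0$ for the $i<0$ with $(i,0)\in F$.

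Let $s\ge r$ be maximal with $[-s,-1]\times\{0\}\subseteq F$. Let $q$ be the probability that $b_{-s}\ne0$ given the conditions with $i<-s$. As $a_{-s-1}$ is unconstrained and $N_0+N_1$ is positive, $q$ is at least an absolute constant $q_0>0$. The probability that the next $t$ symbols $a_i$ vanish is $\lambda^{-t}$ from $b_{-s}=0$, and $(2/\lambda)^t$ from $b_{-s}\ne0$. Therefore
\[
e^{-I_F(o)}=\frac{1-q+2^{s+1}q}{\lambda\,(1-q+2^sq)}\longrightarrow\frac2\lambda\qquad(r\to\infty),
\]
uniformly in $F$.
\end{proof}

\subsection{Slowly decaying potentials}
The tail condition in Theorem \ref{main} cannot be dropped, however the random order is chosen.

\begin{theorem}\label{slow}
Let $\nu$ be the uniform product measure on $X=\{-1,1\}^\Z$. There are an absolutely summable ferromagnetic pair potential $\Phi$ and $\mu\in\mathcal G(X,\Phi)$ with the following property. For every invariant random order $\xi$ and every sequence $\{F_n\}$ of finite sets exhausting $\Z$, the functions $I_{F_n}$ do not converge in $\nu\times\xi$-measure.
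\end{theorem}

Placing independent copies on the right cosets of a cyclic subgroup transfers this to every amenable group with an element of infinite order. This includes all infinite groups covered by \cite{Br}.

The conditioned spins act as a random field. We show that long-range order survives this field, while the sign that it selects keeps changing. This is the phenomenon of chaotic size dependence; see \cite{EEL} for long-range chains with random boundary conditions. The joint flip of spins and field in Step 2 is an idea of Ding and Zhuang \cite{DZ}. The difficulty here is that the conditioned set comes from an arbitrary order.

\begin{proof}
For $k\ge1$ put $\delta_k=2^{-k-3}$. Choose $j_k>0$ with $\sum_kj_k=1$ and $r_k:=\sum_{i>k}j_i\le j_k\delta_k^2/16$. Put $\alpha_{k-1}=j_k\delta_k/16$. Choose integers $t_k\ge2$, then $\epsilon_k>0$, and then $\beta$, so that
\[
(1-\alpha_k)^{t_k-1}(4t_k+1)\le\frac{\delta_k}{16},\qquad3\epsilon_kt_k(4t_k+1)\le\frac{j_k\delta_k^2}{16},\qquad\beta\ge\max\Bigl\{\frac2{\epsilon_1},\frac3{\alpha_0}\Bigr\}.
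\]
Finally choose powers of two $1=n_0<n_1<w_1<n_2<w_2<\cdots$ with large consecutive ratios. Each ratio will be subject to finitely many lower bounds, which involve only the constants above. We mark these requirements by ``by scale separation''. In particular, $\delta_kw_k$ and $\delta_kn_{k+1}$ are integers.

Let $K_k(g)=(2w_k-|g|)_+/(2w_k)^2$. This is the convolution of the uniform distribution on an interval of length $2w_k$ with its reflection. We have
\begin{equation}\label{kernel}
K_k\le\frac1{2w_k},\qquad K_k\ge\frac1{4w_k}\text{ on }[-w_k,w_k],\qquad\sum_g|K_k(g+1)-K_k(g)|=\frac1{w_k}.
\end{equation}
For $g\ne h$ set $\Phi(\{g,h\},\sigma)=-\beta\sigma(g)\sigma(h)\sum_kj_kK_k(g-h)$, so $\|\Phi\|\le\beta$. Write $\sigma(V)=\sum_{g\in V}\sigma(g)$. Flipping the spins of a finite set $W$ lowers the energy by $2\beta\Gamma(W)$, where
\[
\Gamma(W)=-\sum_ij_i\langle\sigma1_W,K_i*(\sigma1_{W^c})\rangle .
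\]

Let $\mu_p$ be the average of the Gibbs distributions on $\Lambda_p=[-n_{p+1},n_{p+1}]$ with plus and minus boundary conditions. It is a zero-field ferromagnet in which the exterior is a single spin $\varsigma$. By the usual monotonicity argument, $\mu_p$ converges to the average $\mu\in\mathcal G(X,\Phi)$ of the plus and minus states.

\medskip\noindent\emph{Step 1: a grid adapted to the order.}
Take nested partitions of $\Z$ into intervals of lengths $n_1,w_1,n_2,\dots$, with uniformly random offsets independent of the order. Call the intervals of length $n_k$ \emph{$k$-blocks} and those of length $w_k$ \emph{$k$-cells}. Let $C_k$ be the $k$-cell containing $0$.

Put $B^*=B$ for a $1$-block $B$. For a $(k+1)$-block $B$, form the union of the starred $k$-blocks in $B$, and delete its last $\delta_kn_{k+1}$ elements for $\prec$ to obtain $B^*$. Let $\ell(B)=|B^*\cap U|$. Since $U$ is an upper set,
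\begin{equation}\label{ell}
\ell(B)=\Bigl(\sum_{k\text{-blocks }B'\subseteq B}\ell(B')-\delta_k|B|\Bigr)_+\qquad\text{for a $(k+1)$-block }B.
\end{equation}
Call a site $k$-bad if it is deleted from its $(k+1)$-block, or is among the last $\delta_kw_k$ elements of the union of the starred $k$-blocks in its $k$-cell, or is among the first $\delta_kw_k$ elements of its $k$-cell. By invariance, $0$ is $k$-bad with probability at most $3\delta_k$, and $\sum_k3\delta_k=3/8$. So for a set of orders of measure at least $5/8$ there is a grid with
\begin{equation}\label{good}
\sum_{k\text{-blocks }B\subseteq C_k}\ell(B)\ge\delta_kw_k,\qquad|C_k\setminus U|\ge\delta_kw_k\qquad\text{for all }k.
\end{equation}
Fix such an order and grid. It suffices to show that no subsequence of $I_{F_n}(\cdot,\prec)$ converges in $\nu$-measure.

\medskip\noindent\emph{Step 2: flips rarely gain much.}
Fix a finite $A\subseteq\Z\setminus U$ and $p$ with $A\subseteq\Lambda_p$. Under $\Q$, let $x$ have law $\nu$ and let $\sigma$ have conditional law $\mu_p(\cdot\mid[x_A])$.

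The \emph{$k$-atoms} are the $k$-blocks if $k\ge1$. The \emph{$0$-atoms} are the singletons outside $A$ and the nonempty sets $A\cap B$, for $1$-blocks $B$. A union $V\subseteq\Lambda_p$ of $k$-blocks is \emph{$k$-stable} if $\Gamma(W)\le\epsilon_k|V|$ for every union $W\subseteq V$ of $(k-1)$-atoms. We claim that
\begin{equation}\label{stable}
\Q(V\text{ is not $k$-stable})\le2e^{-|V|/n_k}.
\end{equation}
Let $x^W$ be $x$ flipped on $W$, and put $Y_W(x)=\log\mu_p([x^W_A])-\log\mu_p([x_A])$. Flipping $W$ shows that
\begin{equation}\label{flip}
\mu_p(\Gamma(W)\ge a\mid[x_A])\le\exp(-2\beta a+Y_W(x)).
\end{equation}
Given the coordinates off $W$, the function $Y_W$ has mean zero, and changing one coordinate changes it by at most $4\beta$. The bounded differences inequality \cite{Mc} gives $\nu(Y_W>\beta\epsilon_k|V|)\le e^{-\epsilon_k^2|V|/8}$. Moreover $Y_W$ depends on $W$ only through $W\cap A$. With $n'=n_{\max\{k-1,1\}}$, the probability in \eqref{stable} is therefore at most
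\[
2^{|V|/n_{k-1}}e^{-\beta\epsilon_k|V|}+2^{|V|/n'}e^{-\epsilon_k^2|V|/8}.
\]
This proves \eqref{stable}, because $\beta\epsilon_1\ge2$ and, by scale separation, $n'\ge16/\epsilon_k^2$.

\medskip\noindent\emph{Step 3: consequences of stability.}
Let $V$ be a $k$-stable union of $k$-cells, and let $\partial V$ consist of its points within distance $2w_k$ of $V^c$. Let $W$ be the union of the $(k-1)$-atoms in $V$ with negative sum. Let $f,f'\ge0$ be the averages over $k$-blocks of $-\sigma1_W$ and $\sigma1_{V\setminus W}$. Then
\begin{equation}\label{star}
j_k\langle f,K_k*f'\rangle-\sum_{i>k}j_i\langle\sigma1_W,K_i*(\sigma1_{W^c})\rangle\le|\sigma(W\cap\partial V)|+2\epsilon_k|V|.
\end{equation}
To see this, we bound from below the terms $-\langle\sigma1_W,K_i*(\sigma1_{W^c})\rangle$ of $\Gamma(W)$ with $1\le i\le k$.

For $i\le k-2$ the term is at least $-4w_{k-2}|V|/n_{k-1}$, since $W$ is a union of $(k-1)$-blocks. For $i\in\{k-1,k\}$, average both functions over $i$-blocks. By \eqref{kernel}, the error is at most $2n_i|V|/w_i$. After averaging, $-\sigma1_W$ is nonnegative, while $\sigma1_{W^c}$ is nonnegative on $V$ and at least $-1$ elsewhere. So the averaged term is at least $-|\sigma(W\cap\partial V)|$, and for $i=k$ we may add $\langle f,K_k*f'\rangle$ to this bound. By scale separation the errors total at most $\epsilon_k|V|$. Now $\Gamma(W)\le\epsilon_k|V|$ gives \eqref{star}.

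Let $M_k(V)$ be the sum of $|\sigma(B)|$ over the $k$-atoms $B\subseteq V$. We draw two conclusions.

\smallskip
(a) \emph{If $V$ is a $k$-stable union of $(k+1)$-blocks, then $M_k(V)\ge M_{k-1}(V)-\delta_k|V|$.}

Put $u=\min\{f,f'\}$, so that $M_{k-1}(V)-M_k(V)=2\sum u$. The number $\langle u,K_k*u\rangle$ is the squared $\ell^2$-norm of a moving average of $u$ supported on at most $2|V|$ points. Thus $\langle f,K_k*f'\rangle\ge(\sum u)^2/(2|V|)$. By scale separation, $|\partial V|\le\epsilon_k|V|$. So \eqref{star} gives
\[
j_k\frac{(\sum u)^2}{2|V|}\le(r_k+3\epsilon_k)|V|\le\frac{j_k\delta_k^2}8|V|,
\]
which is (a).

\smallskip
Put $h_k=(K_k*\sigma)(0)$. Let $V_{k,t}$ be the interval obtained by extending $C_k$ by $2tw_k$ sites on each side.

\smallskip
(b) \emph{Suppose that $V_{k,t}$ is $k$-stable for $1\le t\le t_k$, that $M_{k-1}(C_k)\ge\delta_kw_k$, and that $h_{k+1}\ge\delta_{k+1}/8$. Then $h_k\ge\delta_k/8$ and $\sigma(C_k)\ge3\delta_kw_k/4$.}

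Apply \eqref{star} to $V=V_{k,t}$ and write $N_t=|\sigma(W)|$. For $i>k$, the function $K_i*(\sigma1_{W^c})$ differs from $h_i$ on $V$ by at most $2|V|/w_{k+1}\le\epsilon_k$, by \eqref{kernel} and scale separation. Also $\sum_{i>k}j_ih_i\ge j_{k+1}\delta_{k+1}/8-r_{k+1}\ge\alpha_k$. Hence
\[
\alpha_kN_t\le N_t-N_{t-1}+3\epsilon_k(4t_k+1)w_k\qquad(2\le t\le t_k).
\]
Iterating downwards from $N_{t_k}\le(4t_k+1)w_k$ gives $N_1\le\delta_kw_k/8$. So for $V=V_{k,1}$ we have $\sum f\le\delta_kw_k/8$ and $\sum_{C_k}f'\ge7\delta_kw_k/8$. The bound on $\sigma(C_k)$ follows. Since $V_{k,1}$ contains the support of $K_k$, \eqref{kernel} and scale separation give $h_k\ge7\delta_k/32-\delta_k/16-n_k/w_k\ge\delta_k/8$.

\medskip\noindent\emph{Step 4: long-range order.}
Fix $k\le p$. Let $Z_k$ be the union of the $k$-blocks in $C_k$ with $\ell>0$. For $i=k-1,\dots,1$, let $Z_i$ be the union of the $i$-blocks in $Z_{i+1}$ with $\ell>0$. Let $\ell_i$ be the sum of $\ell$ over the $i$-blocks of $Z_i$. By \eqref{ell} and \eqref{good},
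\[
\ell_{i+1}=\ell_i-\delta_i|Z_{i+1}|,\qquad|Z_i|\ge\ell_i\ge\ell_k\ge\delta_kw_k .
\]
Since $U\cap A=\emptyset$, we have $M_0(Z_1)\ge\ell_1$. If $Z_{i+1}$ is $i$-stable for each $i<k$, then (a) and induction give $M_{i-1}(Z_i)\ge\ell_i$ for $i\le k$. In particular $M_{k-1}(C_k)\ge\delta_kw_k$.

The sets $Z_i$ and $V_{k,t}$ do not depend on $(x,\sigma)$, and they lie in $\Lambda_p$ by scale separation. By \eqref{stable}, the stability required of them here and in (b) holds for all $k\le p$, except with probability at most
\[
\sum_k2(k+t_k)e^{-\delta_kw_k/n_k}\le0.01,
\]
again by scale separation. Since $\Lambda_p$ is much shorter than $w_{p+1}$, we always have $\varsigma h_{p+1}\ge1/2$. Stability is unchanged by a global flip, so we may apply (b) to $\varsigma\sigma$ for $k=p,\dots,1$. This gives $\varsigma\sigma(C_k)\ge3\delta_kw_k/4$ for all $k\le p$, and $\varsigma h_1\ge\delta_1/8$.

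If in addition $\sigma(0)=-\varsigma$, then $\Gamma(\{0\})\ge j_1\delta_1/8-r_1\ge\alpha_0$. As $0\notin A$, \eqref{flip} bounds the probability of this by $e^{-2\beta\alpha_0}<0.01$. Letting $p\to\infty$, we obtain
\begin{equation}\label{lro}
\Q\bigl(\sigma(0)\sigma(C_k)\ge3\delta_kw_k/4\bigr)\ge0.98\qquad\text{for all }k,
\end{equation}
where $\Q$ is now defined with $\mu$ in place of $\mu_p$.

\medskip\noindent\emph{Step 5: the selected sign oscillates.}
Take $A=F_n\setminus U$, and choose $k=k(n)\to\infty$ with $C_k\subseteq F_n$ for large $n$. Put $R=\sigma(C_k\cap U)$ and $a_k=\delta_kw_k/2$. By scale separation we may assume $j_k^2\delta_k^3w_k\to\infty$. The sum $\sigma(C_k)-R=x(C_k\setminus U)$ has mean zero and variance at most $w_k$. So \eqref{lro} and Chebyshev's inequality give
\begin{equation}\label{lro2}
\Q(\sigma(0)R\ge a_k)\ge0.98-o(1).
\end{equation}
Define
\[
L_n(x)=\log\frac{\mu(R\ge a_k\mid[x_A])}{\mu(R\le-a_k\mid[x_A])}.
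\]
This function is finite by \eqref{good}. It is odd, and changing one coordinate changes it by at most $4\beta$.

Switch one coordinate of $x$ in $C_k\setminus U$ from $-1$ to $1$. In $\mu_p(\cdot\mid[x_A])$ this raises the field on every free spin, including $\varsigma$. On $C_k\cap U$ the increase is at least $\gamma=\beta j_k/(2w_k)$, by \eqref{kernel}. Tilting by $e^{\gamma R}$ multiplies the ratio in $L_n$ by at least $e^{2\gamma a_k}$. By the FKG inequality \cite{FKG}, the remaining increase of the fields cannot lower it. Letting $p\to\infty$, we see that the switch raises $L_n$ by at least $\beta j_k\delta_k/2$.

We now argue as in the Littlewood--Offord lemma of Erd\H{o}s \cite{Er}. Fix $a>0$ and the coordinates off $C_k\setminus U$, and let $N=|C_k\setminus U|\ge\delta_kw_k$. A maximal chain in $\{-1,1\}^N$ has at most $1+4a/(\beta j_k\delta_k)$ points with $|L_n|\le a$. Each level of this cube has measure at most $N^{-1/2}$. Averaging over maximal chains gives
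\[
\nu(|L_n|\le a)\le\Bigl(1+\frac{4a}{\beta j_k\delta_k}\Bigr)(\delta_kw_k)^{-1/2}\longrightarrow0 .
\]

Let $\chi_n=\operatorname{sign}L_n$. For any fixed finite set of coordinates, $\chi_n$ is therefore within $o(1)$ in $L^2_\nu$ of its average over these coordinates. That average has mean zero and is independent of them. So $\chi_n\to0$ weakly in $L^2_\nu$.

On the other hand, $\Q(\chi_nR\le-a_k)\le\int e^{-|L_n|}d\nu\to0$ and $\nu(\chi_n=0)\to0$. With \eqref{lro2}, this gives $\Q(\sigma(0)=\chi_n)\ge0.98-o(1)$. If $m_n(x)$ is the mean of $\sigma(0)$ under $\mu(\cdot\mid[x_A])$, then
\[
\int m_n\chi_n\,d\nu\ge0.96-o(1).
\]
Hence no subsequence of $\{m_n\}$ converges in $L^2_\nu$. Since $|m_n|\le1$ and $e^{-I_{F_n}}=(1+x(0)m_n)/2$, no subsequence of $I_{F_n}(\cdot,\prec)$ converges in $\nu$-measure.
\end{proof}

We have not located the threshold between Theorems \ref{main} and \ref{slow}, and Theorem \ref{slow} does not cover orders correlated with $x$.

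\begin{question}
What is the slowest decay of $\tau$ on $\Z^d$ for which Theorem \ref{main} remains true with some $\xi$? Can every absolutely summable potential be handled if the order may depend on the configuration?
\end{question}

\end{document}
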